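# Charge Gaps and a Staircase of Topological Crystals: the Creutz-Hubbard Ladder at Every Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled Creutz-Hubbard ladder hosts a topological insulator, an orbital ferromagnet and an orbital paramagnet. We add the chemical-potential axis to this phase diagram, using only exact solutions and rigorous bounds. At half filling and arbitrary couplings, we bound the charge gap from below by the square of the orbital magnetization. The charge gap therefore stays open on both boundaries of the ferromagnet wherever this phase has nonzero width. For flat bands, we find the ground state at every filling and every repulsion. The charge gap is given by elliptic integrals, and doping produces an infinite staircase of crystals with $1\pm1/q$ fermions per rung. Each crystal remains gapped under a small leg imbalance. Those of even period are inversion-protected topological insulators that do not exist without interactions. For all other fillings away from half filling, we obtain the energy to first order in the imbalance.

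## I. Introduction

Free fermions form an insulator only when they fill a set of bands, and the topology of these bands can change only when the gap for adding a particle closes. Interactions may lift both restrictions. Showing that they do so in a given microscopic model is difficult, and the evidence usually comes from effective field theories or from simulations of finite systems.

The imbalanced Creutz-Hubbard ladder of Jünemann *et al.* [1], which builds on Creutz's cross-linked lattice [2], is a natural place to settle such questions. It contains only a tunnelling $t$, a leg imbalance $\Delta\epsilon$ and a rung repulsion $V$. Combining effective Ising models with matrix-product-state simulations, Ref. [1] found three phases at half filling: a topological insulator (TI), an orbital ferromagnet (oFM) and an orbital paramagnet (oPM). The direct TI-oPM line splits into two Ising lines that enclose the oFM. Other fillings were left as an open problem, in particular the existence of topological phases that require interactions.

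In this work we establish the following results.

*(i)* The charge gap is positive along every straight line of positive slope in the $(V,\Delta\epsilon)$ plane that contains two ferromagnetic points. A passage from the TI to the oPM along such a line never closes the charge gap. No small parameter is involved, so this holds arbitrarily close to the tri-critical point.

*(ii)* For $\Delta\epsilon=0$ and any $V>0$, the ground state at every chemical potential $\mu$ is given by Table I, with all thresholds known exactly.

*(iii)* Every plateau of Table I survives a sufficiently small imbalance. The crystals of even period are topological, which answers the question of Ref. [1].

| Chemical potential | Fermions per rung | Ground state at $\Delta\epsilon=0$ |
|---|---|---|
| $\lvert\mu\rvert<\mu_{\rm c}$ | $1$ | TI for $V<8t$, oFM for $V>8t$ |
| $\mu_q<\pm\mu<\mu_{q-1}$, $q\ge2$ | $1\pm1/q$ | gapped crystal of period $q$, topological for even $q$ |
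| $\pm\mu=\mu_q$ | between two plateaus | degenerate mixtures of periods $q$ and $q+1$ |
| $\pm\mu>\mu_1=2t+V/2$ | $1\pm1$ | full or empty ladder |

*Table I. Flat-band phase diagram. The thresholds $\mu_q$ of Eq. (17) decrease strictly to the value $\mu_{\rm c}$ of Eq. (15).*

Section II introduces the model and discusses earlier work. Section III contains the derivations, and Sec. IV gives our conclusions and the questions that remain open.

## II. The ladder as an alternating chain

With the spinor $c_j=(c_{j,\rm u},c_{j,\rm d})^{\rm t}$, the Hamiltonian of Ref. [1] is

$$
H=\sum_j\Big[\big(t\,c_{j+1}^\dagger({\rm i}\sigma^z-\sigma^x)c_j+{\rm H.c.}\big)+\frac{\Delta\epsilon}{2}c_j^\dagger\sigma^zc_j+V\big(n_{j,\rm u}-\tfrac12\big)\big(n_{j,\rm d}-\tfrac12\big)\Big].
\tag{1}
$$

Here $t>0$ and $V,\Delta\epsilon\ge0$, and we have shifted the chemical potential so that half filling lies at $\mu=0$. In terms of the modes

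$$
a_j=(-{\rm i})^j\,\frac{c_{j,\rm u}-{\rm i}c_{j,\rm d}}{\sqrt2},\qquad b_j=-(-{\rm i})^j\,\frac{c_{j,\rm u}+{\rm i}c_{j,\rm d}}{\sqrt2},
$$

the ladder becomes a chain $\dots,a_j,b_j,a_{j+1},b_{j+1},\dots$ with

$$
H=\sum_j\Big[-\big(\Gamma\,b_j^\dagger a_{j+1}+\lambda\,a_j^\dagger b_j+{\rm H.c.}\big)+g\,(2n^a_j-1)(2n^b_j-1)\Big],
\tag{2}
$$

where $\Gamma=2t$, $\lambda=\Delta\epsilon/2$ and $g=V/4$. Its bonds alternate between *rungs* $(a_j,b_j)$ and Aharonov-Bohm *cages* $(b_j,a_{j+1})$. We use a Jordan-Wigner transformation along this chain throughout.

Let $e(\rho)$ be the ground-state energy per rung in the thermodynamic limit, with $\rho\in[0,2]$ fermions per rung. It is convex, and particle-hole symmetry gives $e(\rho)=e(2-\rho)$. The bulk charge gap is $2\mu_{\rm c}$, where $\mu_{\rm c}=e'(1^+)$. Edge modes do not affect this quantity.

The order parameter of the oFM is $2T^y_j=n_j^a-n_j^b$. We define the orbital magnetization $M\geq0$ by

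$$
M^2=\limsup_{r\to\infty}\ \limsup_{N\to\infty}\ \big|\langle4T^y_{N-r}T^y_{N+r}\rangle\big| ,
\tag{3}
$$

evaluated in the zero-temperature Gibbs state of an open ladder with $2N$ rungs at $\mu=0$.

### Previous studies

The half-filled phase diagram was connected to the Gross-Neveu-Wilson model in Ref. [3] and analysed by renormalization-group methods in Ref. [4]. The double sine-Gordon model [5] leads one to expect that its Ising lines have only neutral gapless modes. Topological transitions with an open charge gap have also been reported in other Hubbard models [6]. Alternating chains such as (2) are equivalent to quantum Ashkin-Teller chains [7], and the phase diagram of the isotropic classical Ashkin-Teller model has been established rigorously [8]. We know of no earlier bound on the charge gap along the Ising lines of the ladder.

The closest work at finite density is that of Cerezo-Roquebrún, Hands and Bermudez [9]. They used the representation (2) and its conserved charges at $\Delta\epsilon=0$, which cut the chain into fragments. Their matrix-product-state simulations showed periodic arrangements of the doped charges, forming topological crystals at weak coupling and soliton lattices at strong coupling. We start from the same fragmentation. We then prove which arrangement is optimal at every filling, compute the thresholds exactly, and show that the crystals survive when the conservation laws are broken. Hierarchies of topological phases at fractional filling have been studied in other models by bosonization and simulations [10, 11].

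## III. Phase diagram at arbitrary filling

We begin with the half-filled plateau at arbitrary couplings (Sec. III A), and then solve the flat-band limit (Sec. III B). The remaining subsections restore the imbalance in the doped ladder.

### A. Half filling: Correlation inequalities and the charge gap

Fix $t$, and suppose that the magnetization at a point $(V_0,\Delta\epsilon_0)$ is $M>0$. We shall prove that

$$
\mu_{\rm c}\ge\tfrac12M^2\,(V-V_0)\qquad\text{for }V\ge V_0,\ \ \Delta\epsilon\ge\Delta\epsilon_0,
\tag{4}
$$

and that, for any $0<\theta<1$,

$$
\mu_{\rm c}\ge\frac{4t^2(1-\theta)M^2}{\sqrt{4t^2+(V_0+\Delta\epsilon_0)^2}}\qquad\text{for }V\le\theta V_0,\ \ \Delta\epsilon\le\theta\Delta\epsilon_0 .
\tag{5}
$$

If a line of positive slope contains two ferromagnetic points, each of its points lies strictly above the lower one or strictly below the upper one. Result *(i)* then follows. The argument is a quantum version of the Bricmont-Lebowitz-Pfister bound on the Ising surface tension [12], applied to both possible terminations of the chain.

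#### 1. Two commuting families of bond operators

Consider an open chain of $2n$ sites, where bond $e$ joins sites $e$ and $e+1$. The odd bonds, which include both end bonds, may be either the rungs or the cages. Introduce

$$
x_e=\sigma^x_e\sigma^x_{e+1},\qquad y_e=\sigma^y_e\sigma^y_{e+1},\qquad z_e=x_ey_e=-\sigma^z_e\sigma^z_{e+1}.
$$

Then

$$
H=-\frac\Gamma2\sum_{\rm cages}(x_e+y_e)-\sum_{\rm rungs}\Big[\frac\lambda2(x_e+y_e)+g\,z_e\Big].
\tag{6}
$$

The odd-bond operators commute, and they all equal $1$ on a unique vector $\phi$, a product of Bell pairs. The even-bond operators, together with $\sigma_1^x$ and $\sigma^y_{2n}$, generate a commuting group with $2^{2n}$ elements $F$.

Only $F=1$ commutes with all odd-bond operators. Indeed, such an $F$ must carry the same Pauli matrix on every site, while it carries $1$ or $\sigma^x$ on the first site and $1$ or $\sigma^y$ on the last. The vectors $F\phi$ thus form an orthonormal basis, which defines $2n$ new qubits. In this basis, odd-bond operators are products of Pauli matrices $\tilde Z$, and even-bond operators are products of Pauli matrices $\tilde X$.

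We can now use Ginibre's duplication method [13]. Write $O_\pm=O\otimes1\pm1\otimes O$. For one qubit, the operators $\tilde Z_\pm$, $\tilde X_+$ and $-\tilde X_-$ have nonnegative matrix elements in the basis

$$
\frac{|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle}{\sqrt2},\qquad\frac{|{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle}{\sqrt2}.
$$

The identity $2(AB)_\pm=A_+B_\pm+A_-B_\mp$ extends this property to products of $\tilde Z$'s and to products of $\tilde X$'s. In particular, ${\rm e}^{-\beta H_+}$ has nonnegative elements.

Let $A$ and $B$ be products of odd-bond operators. Taking traces in the doubled system gives the Griffiths-Ginibre inequalities

$$
\langle A\rangle\ge0,\qquad\langle AB\rangle\ge\langle A\rangle\langle B\rangle,\qquad\frac{\partial\langle A\rangle}{\partial J_{\rm odd}}\ge0\ge\frac{\partial\langle A\rangle}{\partial J_{\rm even}} .
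\tag{7}
$$

Here $J\ge0$ is the coupling of any single term of Eq. (6), and the couplings may vary from bond to bond. The same inequalities hold with odd and even exchanged.

We need one further inequality. The operator $P=\prod_{e\,\rm odd}z_e$ is the parity of the charge measured from half filling. Let $\Pi^\pm$ project onto $P=\pm1$, and let $\mathcal Z^\pm$ and $\langle\cdot\rangle^\pm$ be the partition functions and Gibbs states of these sectors. We have

$$
{\rm Tr}\big[{\rm e}^{-\beta H_+}P_-A_-(B_\pm)^2\big]\ge0,
$$

where $P_-=2(\Pi^+\otimes\Pi^--\Pi^-\otimes\Pi^+)$ and $(B_\pm)^2=2(1\pm B\otimes B)$. The two terms of $P_-$ contribute equally, as one sees by exchanging the copies. This yields an analogue of Lebowitz's inequality [12],

$$
\langle A\rangle^+-\langle A\rangle^-\ \ge\ \big|\langle AB\rangle^+\langle B\rangle^--\langle B\rangle^+\langle AB\rangle^-\big| .
\tag{8}
$$

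#### 2. From ferromagnetic order to string order

Let $S_k=z_1z_3\cdots z_{2k-1}$, so that $S_0=1$ and $S_n=P$. We claim that at $(V_0,\Delta\epsilon_0)$, for either termination and all $k\le n$,

$$
\lim_{\beta\to\infty}\langle S_k\rangle\ge M .
\tag{9}
$$

The correlation in Eq. (3) is an average of four terms $\pm\langle\sigma^z_i\sigma^z_l\rangle$. Each of them equals $\pm\langle AF\rangle$, where $A$ and $F$ are the products of $z_e$ over the rungs and over the cages between $i$ and $l$.

In the $\tilde Z$ basis, $A$ is diagonal with entries $\pm1$, while $F$ and ${\rm e}^{-\beta H}$ have nonnegative entries. Hence $|\langle AF\rangle|\le\langle F\rangle$. The $\tilde X$ basis gives $|\langle AF\rangle|\le\langle A\rangle$ in the same way. For any $\varepsilon>0$, there are thus arbitrarily long strings of either type, arbitrarily far from the ends, with expectation at least $M^2-\varepsilon$.

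Take such a string. Choose a block of $2n$ sites whose first $k$ odd bonds are the last $k$ bonds of the string, and choose the mirror-image block at the other end of the string. Detach both blocks by switching off bonds of the opposite type. By Eq. (7), the string expectation does not decrease. It now factorizes into $\langle S_k\rangle^2$ and a factor of at most one, which proves Eq. (9).

#### 3. From string order to a gap

Define $\gamma=\beta^{-1}\ln(\mathcal Z^+/\mathcal Z^-)$, which is nonnegative because $\langle P\rangle\ge0$. Its derivative with respect to the coupling of an odd-bond operator $A$ is the left side of Eq. (8).

Set $R(B)=\langle B\rangle^-/\langle B\rangle^+$. Equation (7) gives

$$
\langle B\rangle^+=\frac{\langle B\rangle+\langle BP\rangle}{1+\langle P\rangle}\ge\langle B\rangle,
$$

so Eq. (8) implies

$$
\langle A\rangle^+-\langle A\rangle^-\ \ge\ \langle B\rangle\,\langle AB\rangle\,\big|R(B)-R(AB)\big| .
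\tag{10}
$$

Since $R(1)=1$ and $R(P)=-1$, the last factor sums to at least $2$ along any sequence of strings leading from $1$ to $P$.

First let the odd bonds be the rungs, and use the sequence $S_0,S_1,\dots,S_n$. Then $\partial_g\gamma\ge2\min_k\langle S_k\rangle^2$. The strings increase with $g$ and $\lambda$, so we may bound them by their values at $(V_0,\Delta\epsilon_0)$. Integrating from $V_0/4$ to $V/4$ and letting $\beta\to\infty$ bounds $\gamma$ from below by the right side of Eq. (4).

Next let the odd bonds be the cages, and use the sequence $S_0,\ S_0x_1,\ S_1,\ S_1x_3,\dots,S_n$. Equations (7) and (10) give

$$
\partial_\Gamma\gamma\ \ge\ \min_k\langle S_k\rangle^2\,\min_{e\,\rm odd}\langle x_e\rangle .
$$

To bound $\langle x_e\rangle$ from below, switch off all other odd-bond terms. The terms that anticommute with $x_e$ then act as a field of magnitude at most $\lambda+2g$. The resulting two-level problem gives

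$$
\lim_{\beta\to\infty}\langle x_e\rangle\ge\frac{\Gamma}{\sqrt{\Gamma^2+(V+\Delta\epsilon)^2}} .
$$

Now raise $\Gamma$ from $2\theta t$ to $2t$ at fixed $V\le\theta V_0$ and $\Delta\epsilon\le\theta\Delta\epsilon_0$. After dividing $H$ by $\theta$, the odd couplings are never smaller than at the reference point, and the even couplings are never larger. We may therefore use the reference values of both minima. Integration bounds $\gamma$ from below by the right side of Eq. (5).

To pass to the bulk, we show that the lowest energy $E(k)$ with $k$ particles is convex in $k$. Describe configurations by integer heights $h_0,\dots,h_{2n}$, where $h_e-h_{e-1}\in\{0,1\}$ is the occupation of site $e$. A hop changes one height by $\pm1$. The interaction on a rung $e$ equals $2g(h_{e+1}-h_{e-1}-1)^2-g$.

For a small Trotter step, every factor of the path weight $w$ is thus a log-concave function of a difference of two heights. Hence $w(h)w(h')\le w(\max(h,h'))\,w(\min(h,h'))$. We apply the four-functions theorem [14] to paths with end heights $(0,k+1)$ and $(1,k)$, whose maximum and minimum both contain $k$ particles. For the canonical partition functions, this gives $\mathcal Z_{k+1}\mathcal Z_{k-1}\le\mathcal Z_k^2$, and convexity follows as $\beta\to\infty$.

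Since $E(k)$ is symmetric about $k=n$, we conclude that $\lim_{\beta\to\infty}\gamma=E(n+1)-E(n)$ and

$$
E(n+k)-E(n)\ge|k|\lim_{\beta\to\infty}\gamma .
$$

Our bounds are independent of $n$, and both terminations have the same $e(\rho)$. This proves Eqs. (4) and (5).

#### 4. Weak imbalance

The proof of Eq. (5) uses only the string order on the cages. We now establish this order directly for any $V$ and small $\lambda$, with no assumption on $M$.

With the cages as odd bonds, set $\xi_k=x_1x_3\cdots x_{2k-1}$ and $\eta_k=y_1y_3\cdots y_{2k-1}$, so that $S_k=\xi_k\eta_k$. The rung operators $y_{2k}$, $x_{2k}$ and $z_{2k}$ flip $\xi_k$, $\eta_k$ and both, respectively.

Write each term $-JO$ of Eq. (6) as $J-J(1+O)$, and expand the trace in time-ordered insertions of $1+O$. The histories of $\xi,\eta$ allowed by a set of insertions form a vector space over $\mathbb Z_2$, so one more insertion multiplies the weight by $1$ or $2$. Moreover, $\langle S_k\rangle$ is the probability that all allowed histories have $S_k=1$ at time zero. This event is favoured by cage insertions and disfavoured by rung insertions. Its probability is therefore at least that for independent Poisson insertions, with rate $J$ on the cages and $2J$ on the rungs [15].

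Divide imaginary time into intervals of length $T$. Call a pair (cage, interval) *open* if two conditions hold:

- The adjacent rungs have no $x$ or $y$ insertion during the interval.
- The cage has an $x$ and a $y$ insertion with no adjacent rung insertion between them.

An open pair on bond $2k-1$ forces $S_{k-1}$ and $S_k$ to be equal and constant during the interval. Non-adjacent pairs are independent, and the probability of being open approaches one if we take $T$ large and then $\lambda$ small. The Peierls bound for percolation connects any given pair to $S_0=1$ with probability at least $1/2$ as $\beta\to\infty$, uniformly in $n$.

Equation (9) therefore holds for this termination with $1/2$ in place of $M$. Repeating the derivation of Eq. (5) shows that, **for every $V$, the charge gap is positive at all sufficiently small $\Delta\epsilon$.**

### B. Flat bands: Ising cells and the exact staircase

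We now set $\lambda=0$ and $V>0$. On each cage, define

$$
Q_j=n^b_j+n^a_{j+1}-1,\qquad Z_j=n^a_{j+1}-n^b_j,\qquad X_j=b_j^\dagger a_{j+1}+{\rm H.c.}
$$

The Hamiltonian becomes

$$
H_0=-\Gamma\sum_jX_j-g\sum_j(Z_j+Q_j)(Z_{j+1}-Q_{j+1}),
\tag{11}
$$

and every $Q_j$ is conserved. A neutral cage is a spin $1/2$, and the fully neutral sector is the Ising chain of Ref. [1], which is critical at $V=8t$. A *defect*, meaning a hole ($Q_j=-1$) or a doublon ($Q_j=1$), has $X_j=Z_j=0$. It acts on its two neighbours as fixed spins of opposite signs.

Two consecutive defects at distance $q$ thus bound an independent *cell* with $q$ rungs and $q-1$ spins. Its boundary spins are antiparallel for equal charges and parallel for opposite charges. We denote the corresponding lowest energies by $E_q$ and $\bar E_q$.

#### 1. Energy of a cell

In terms of its $q$ bond variables, a cell is an open Ising chain with transverse field $g$ and coupling $\Gamma$. Its levels are $\sum_i\pm s_i$ [16]. Here $s_1\le\dots\le s_q$ are the singular values of the $q\times q$ matrix with $g$ on the diagonal and $\Gamma$ just above it. Antiparallel boundary spins select an odd number of plus signs, so

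$$
\bar E_q=-\sum_{i=1}^qs_i,\qquad E_q=\bar E_q+2s_1 .
\tag{12}
$$

The polynomial $D_q(y)=\prod_i(y^2+s_i^2)$ is a tridiagonal determinant. It satisfies $D_0=1$, $D_1=y^2+g^2$ and

$$
D_{q+1}=(y^2+g^2+\Gamma^2)D_q-g^2\Gamma^2D_{q-1}.
$$

With $r=\Gamma/g$ and $2g\Gamma\cosh u=y^2+g^2+\Gamma^2$, the solution is

$$
D_q=(g\Gamma)^q\,\frac{\sinh(q+1)u-r\sinh qu}{\sinh u}.
$$

Using $\pi s=\int_0^\infty\ln(1+s^2/y^2)\,{\rm d}y$, we obtain

$$
\bar E_q=qe_0+b-\frac1\pi\int_0^\infty\ln\Big(1+\frac{r-{\rm e}^{-u}}{{\rm e}^u-r}\,{\rm e}^{-2qu}\Big){\rm d}y,
\tag{13}
$$

where

$$
e_0=-\frac1\pi\int_0^\pi|g+\Gamma{\rm e}^{{\rm i}\varphi}|\,{\rm d}\varphi,\qquad b=\frac1\pi\int_0^\infty\ln\frac{2\sinh u}{{\rm e}^u-r}\,{\rm d}y .
$$

Define the excess energies $f_q=E_q-qe_0$ and $\bar f_q=\bar E_q-qe_0$. Since $u\ge|\ln r|$, the fraction in Eq. (13) is nonnegative. Hence $\bar f_q$ increases towards $b$, and

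$$
\bar f_q\ge\bar f_1=-g-e_0>0 .
\tag{14}
$$

With $m_\pm=|\Gamma\pm g|$, an integration by parts gives

$$
\pi b=\int_0^\infty\!\Big[\frac{y^2+\Gamma^2-g^2}{\sqrt{(y^2+m_+^2)(y^2+m_-^2)}}-1+\sum_\pm\frac{m_\pm^2}{y^2+m_\pm^2}\Big]{\rm d}y .
$$

We also have $s_1\to\max(g-\Gamma,0)$ as $q\to\infty$. For $g\ge\Gamma$, the triangle inequality gives $s_1\ge g-\Gamma$, and slowly modulated alternating vectors approach this bound. For $g<\Gamma$, the trial vector with components $(-g/\Gamma)^i$ gives $s_1\to0$.

It follows that $f_q$ converges to

$$
\boxed{\ \mu_{\rm c}=\Gamma+3\max(g-\Gamma,0)+\frac{(\Gamma-g)\,\mathbf K(k)-(\Gamma+g)\,\mathbf E(k)}{\pi},\qquad k=\frac{2\sqrt{g\Gamma}}{g+\Gamma}.\ }
\tag{15}
$$

Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $k$, and $(\Gamma-g)\mathbf K$ is read as zero at $g=\Gamma$. We verify below that this limit is indeed half the charge gap.

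#### 2. Convex repulsion between equal defects

The arrangement of the defects is decided by the strict inequality

$$
E_{q+1}-2E_q+E_{q-1}>0\qquad(q\ge2,\ V>0).
\tag{16}
$$

To prove it, take a cell with spins $Z_1,\dots,Z_q$ and boundary values $Z_0=-1$, $Z_{q+1}=1$. Add the term $v(1+Z_1)/2+v'(1-Z_q)/2$, and let $\mathcal E(v,v')$ be the ground-state energy. An infinite penalty freezes a spin and shortens the cell, so

$$
\mathcal E(0,0)=E_{q+1},\qquad\mathcal E(\infty,0)=\mathcal E(0,\infty)=E_q-g,\qquad\mathcal E(\infty,\infty)=E_{q-1}-2g .
$$

The left side of Eq. (16) is therefore the integral over $v,v'\ge0$ of

$$
\partial_v\partial_{v'}\mathcal E=\frac12\int_0^\infty C(\tau)\,{\rm d}\tau,\qquad C(\tau)=\langle Z_1(\tau)Z_q\rangle-\langle Z_1\rangle\langle Z_q\rangle .
$$

The path integral of the cell is a ferromagnetic Ising model in a field. The FKG inequality [14] thus gives $C(\tau)\ge0$.

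Suppose that $C$ vanished identically. All its spectral moments would then vanish, and so would $\langle[{\rm ad}_H^{\,2q-1}Z_1,Z_q]\rangle$, where $H$ is now the penalized cell Hamiltonian. Only one sequence of $2q-1$ commutators turns $Z_1$ into an operator that fails to commute with $Z_q$. It uses $X_1,\ Z_1Z_2,\ X_2,\dots,Z_{q-1}Z_q,\ X_q$, in this order. The full commutator is therefore a nonzero multiple of $X_1\cdots X_q$. This operator has a positive expectation value, because the ground state has strictly positive amplitudes by the Perron-Frobenius theorem. The contradiction proves Eq. (16).

#### 3. The staircase

We introduce the thresholds

$$
\boxed{\ \mu_q=(q+1)E_q-qE_{q+1}=f_q+q(f_q-f_{q+1}),\qquad\mu_0=\infty.\ }
\tag{17}
$$

By Eq. (16), $\mu_{q-1}-\mu_q=q(E_{q+1}-2E_q+E_{q-1})>0$. Since $f_q$ is convex and convergent, it decreases to its limit and $q(f_q-f_{q+1})\to0$. Thus $\mu_q$ decreases strictly to $\mu_{\rm c}$.

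By particle-hole symmetry, it suffices to take $\mu=-\nu\le0$. On a ring of $N$ rungs, share the term $-\mu Q_j$ of each defect equally between its two cells. Relative to $pe_0$, the lowest energy of a cell of length $p$ is then

- $f_p-\nu$ between two holes,
- $f_p+\nu$ between two doublons,
- $\bar f_p>0$ between opposite charges.

The sector without defects has energy $Ne_0+O(1)$. For $\nu<\mu_{\rm c}$, every cell costs at least a fixed positive energy, so $\rho=1$. For $\nu>\mu_{\rm c}$, only cells between holes can gain energy. Their energies per rung, $\omega_p=(f_p-\nu)/p$, obey

$$
\omega_{p+1}-\omega_p=\frac{\nu-\mu_p}{p(p+1)},\qquad\lim_{p\to\infty}\omega_p=0 .
$$

For $\mu_q<\nu<\mu_{q-1}$, the unique minimum is therefore $\omega_q<0$.

Call a cell *perfect* if it has length $q$, lies between two holes, and is in its non-degenerate ground state $\psi_q$. Relative to $e_0+\omega_q$ per rung, every other cell has a positive cost, which grows linearly for long cells. For large $N$, there is consequently a constant $c_0>0$, independent of $N$, such that

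$$
K_0:=H_0-\mu\sum_jQ_j-(e_0+\omega_q)N\ \ge\ c_0\,\mathcal N .
\tag{18}
$$

Here $\mathcal N$ counts the rungs outside perfect cells. The same inequality holds for any interval bounded by two holes, and $c_0$ is uniform on compact subintervals of the plateau.

When $q$ divides $N$, there are thus exactly $q$ ground states, related by translation, with a gap of at least $c_0$. At $\nu=\mu_q$, Eq. (18) holds if both lengths $q$ and $q+1$ count as perfect, and all their arrangements are degenerate. This establishes Table I and identifies Eq. (15) as half the charge gap.

Each crystal is gapped and depends analytically on $V$ for all $V>0$. At filling $1\pm1/q$, the topological crystal and the soliton lattice of Ref. [9] therefore belong to the same phase.

At the critical repulsion $V=8t$, the singular values are $s_i=4t\sin[(2i-1)\alpha_q]$ with $\alpha_q=\pi/(4q+2)$. This gives

$$
E_q=2t\Big(1+4\sin\alpha_q-\frac1{\sin\alpha_q}\Big),\qquad2\mu_{\rm c}=4t\Big(1-\frac2\pi\Big),\qquad\mu_q-\mu_{\rm c}\sim\frac{23\pi t}{6q}.
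\tag{19}
$$

As a check, the $1/q$ term of $E_q$ equals the conformal value $\pi v_{\rm s}(\frac12-\frac c{24})/q$ for antiparallel boundaries [17], with velocity $v_{\rm s}=4t$ and central charge $c=1/2$.

In a slowly varying cold-atom trap, the plateaus would appear as shells of constant density. Since $E_1=g$, $E_2=-\Gamma$ and $E_3=-2\Gamma+O(g^2/\Gamma)$, the period-two plateau has width $\mu_1-\mu_2=V/2+O(V^2/t)$.

### C. Weak imbalance: Stability of the crystals

The imbalance destroys the conservation of the $Q_j$. Fix $V>0$, $q\ge2$ and a compact subinterval of the $q$th plateau. We now prove that, **for sufficiently small $\lambda$, large rings with $N\in q\mathbb N$ have $q$ lowest levels with an exponentially small splitting, density exactly $1-1/q$, and a gap above them that is uniform in $N$.**

We follow the space-time contour approach of Refs. [18]. An adaptation is needed because $H_0$ is not a classical Hamiltonian of finite range.

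Write $K=K_0-\lambda\sum_ew_e$, where $w_e$ is the hopping on rung $e$ and $\|w_e\|=1$. Let $G_j$ project onto a perfect cell between cages $j$ and $j+q$. These projectors commute with each other and with $K_0$. Two different ones that share a rung are orthogonal.

Expand ${\rm e}^{-\tau K}$ in a Dyson series, and group the terms by the set $I$ of rungs on which a hop occurs. If no rung of $I$ touches the cages $j,\dots,j+q$, then $G_j$ is conserved during this time slab, and we resolve its value. We call the cell *good* if it is untouched and $G_j=1$. Rungs outside good cells are *bad*.

For a given set of good cells, the slab operator is a tensor product. It is a rank-one projector on the good cells. On each maximal bad interval $B$, it is an operator $T_B$ that does not depend on the rest of the ring, because the holes at the ends of $B$ remain fixed.

A bad rung at distance greater than $q$ from $I$ lies outside all perfect cells throughout the slab. By Eq. (18), it contributes at least $c_0$ to the energy. Hence

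$$
\|T_B\|\le\sum_{I\subseteq B}({\rm e}^{\tau\lambda}-1)^{|I|}\,{\rm e}^{-\tau c_0(|B|-(2q+1)|I|)}\le\big(2{\rm e}^{-\tau c_0}\big)^{|B|},
\tag{20}
$$

provided that ${\rm e}^{\tau\lambda}-1\le{\rm e}^{-(2q+1)\tau c_0}$. This estimate also covers a completely bad ring.

Now multiply $L$ slabs and take the trace. Each plaquette (rung, slab) is either bad or carries the label $p=j\bmod q$ of its good cell. In a nonzero term, touching good plaquettes have equal labels, since their cells either coincide or share an end hole.

A *contour* $Y$ is a connected set of bad plaquettes, with corner contacts included, together with the adjacent labels. The rank-one projectors make the trace factorize over contours:

$$
{\rm Tr}\,{\rm e}^{-L\tau K}=\sum_{\{Y\}}\prod_YW(Y),\qquad|W(Y)|\le\big(8{\rm e}^{-\tau c_0}\big)^{|Y|}=:{\rm e}^{-\kappa|Y|}.
\tag{21}
$$

The sum runs over non-touching contours with matching labels. The additional factor $4^{|Y|}$ bounds the dimension of any remaining trace. We can make $\kappa$ arbitrarily large by choosing $\tau$ large and then $\lambda$ small.

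We use the following result of Pirogov-Sinai theory [19]. Consider a periodic contour model of the form (21), with $q$ labels and $\kappa$ sufficiently large. Suppose that all labels are *stable*, meaning that the partition functions $\Xi_p(\Lambda)$ of a region with boundary label $p$ satisfy $|\Xi_{p'}(\Lambda)/\Xi_p(\Lambda)|\le{\rm e}^{O(|\partial\Lambda|)}$. Then there are constants $\Phi$ and $c_1>0$ such that, on large tori of fixed aspect ratio,

$$
{\rm Tr}\,{\rm e}^{-L\tau K}={\rm e}^{-NL\tau\Phi}\big[q+O({\rm e}^{-c_1N})\big].
\tag{22}
$$

Stability follows here from translation symmetry. The function $\Xi_p$ is the partition function of a gas of non-touching contours with weights

$$
\tilde W(Y)=W(Y)\prod_{p'}\frac{\Xi_{p'}({\rm Int}_{p'}Y)}{\Xi_p({\rm Int}_{p'}Y)},
$$

where ${\rm Int}_{p'}Y$ is the part of the interior with label $p'$. Assume inductively that $|\tilde W(Y')|\le{\rm e}^{-(\kappa-1)|Y'|}$ for all contours enclosing a smaller area than $Y$. The logarithms of the interior partition functions then have convergent cluster expansions [20].

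Now $\Xi_{p'}(\Lambda)=\Xi_p(\Lambda')$, where $\Lambda'$ is a translate of $\Lambda$ by fewer than $q$ cages. All clusters cancel in the ratio except those that come within a distance of order $q$ of the boundary. For large $\kappa$, these contribute at most $|Y|$ in total, which closes the induction.

A phase on the closing rung of the ring affects only contours that wind around it. For any other contour, charge conservation lets us move the phase to a rung outside the contour. These contours have real weights, so $\Phi$ is real and independent of the phase.

We extract the spectrum from moments of the partition function, as is also done in recent work on the Haldane gap [21]. Let $\varepsilon_i$ be the eigenvalues of $K$, and set $\zeta_i={\rm e}^{-N\tau(\varepsilon_i-N\Phi)}>0$. Equation (22) with $L=N,2N,3N$ gives

$$
\sum_i\zeta_i=q+O({\rm e}^{-c_1N}),\qquad\sum_i\zeta_i(1-\zeta_i)^2=O({\rm e}^{-c_1N}).
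$$

The $\zeta_i$ below $1/2$ thus have an exponentially small sum, and the others are exponentially close to one. There are exactly $q$ of the latter, and the gap above them is at least $c_1/\tau-o(1)$.

All estimates are uniform for small $\lambda$. The projector onto these $q$ levels is therefore continuous in $\lambda$, and their particle number remains $N(1-1/q)$. Since this holds for every boundary phase, it also holds for the fermionic ring. This completes the proof.

### D. Even periods: Protected degeneracy of the entanglement spectrum

The uniform gap allows us to use quasi-adiabatic continuation [22]. It provides a flow that maps the unperturbed crystals into the perturbed ground space and has a thermodynamic limit. Its generator is a sum of terms that decay faster than any power of their range, conserve charge, and transform covariantly under lattice symmetries. Local expectation values are continuous along the flow, so for small $\lambda$ we obtain $q$ distinct crystals of period $q$.

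The Hamiltonian (2) is invariant under the inversion $a_j\leftrightarrow b_{1-j}$, whose centre lies between two rungs. For even $q$, the middle of a perfect cell is such a centre. We now show that **every level of the entanglement spectrum at this cut has even multiplicity.** The mechanism is that of inversion-protected phases in one dimension [23].

At $\lambda=0$, the crystal is an inversion-symmetric vector $\Omega\in\mathcal H_{\rm L}\otimes\mathcal H_{\rm R}$, and the cut cell contains $q-1$ particles. Define the half-chain charges $Q_{\rm L}$ and $Q_{\rm R}$ by subtracting $(q-1)/2$ from the particle number in each half of that cell, and the crystal value in all other cells. Then $(Q_{\rm L}+Q_{\rm R})\Omega=0$, and both charges have half-integer eigenvalues.

The terms of the generator that straddle the cut have a bounded sum. The flow therefore factorizes into independent flows on the two halves and a quasi-local unitary $U$, which commutes with the total charge and with inversion [23]. The independent flows do not change Schmidt values, so it suffices to consider $U\Omega$.

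The reduced density matrix of the left half is block diagonal in $Q_{\rm L}$. Its block of charge $m$ has the same nonzero spectrum as the block of charge $-m$ of the right half. By inversion, this is also the spectrum of the block of charge $-m$ of the left half. Since $m$ is a half-integer, the two left blocks are distinct, which proves the degeneracy.

The same argument applies along any gapped path that preserves charge and inversion. A crystal of even period thus cannot be deformed symmetrically into a product state over the rungs. For odd $q$, the only inversion centres between rungs lie on the defects. The unperturbed state factorizes there, so this obstruction is absent.

At $V=0$ and $\Delta\epsilon>0$, the densities $1\pm1/q$ correspond to partially filled dispersive bands. The topological insulators at $\rho=1\pm\frac12,\ 1\pm\frac14,\ 1\pm\frac16,\dots$ are therefore created by the interaction.

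### E. Intermediate fillings: Mobile defects

It remains to treat the dopings $\delta=|\rho-1|$ between two plateaus, $1/(q+1)\le\delta\le1/q$ with $q\ge1$. At $\lambda=0$, the ground states are sequences of short and long cells, of lengths $q$ and $q+1$. There are $\delta$ cells per rung, and a fraction $1/\delta-q$ of them are long.

The only hop that stays in this manifold moves a hole by one cage and exchanges a short and a long cell. One cell gains an end spin and the other loses one. By inversion symmetry, the amplitude is $-\lambda A_q^2$, where

$$
A_q=\langle\psi_{q+1}|\big(|\psi_q\rangle\otimes|Z=1\rangle\big)>0 .
$$

The projected Hamiltonian is thus an XX chain whose sites are the cells. With $n_{\rm c}$ cells, of which $n_{\rm l}$ are long, its lowest energy is

$$
-\frac{2\lambda A_q^2}{\pi}\,n_{\rm c}\sin\frac{\pi n_{\rm l}}{n_{\rm c}}+O(\lambda).
\tag{23}
$$

This leads to

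$$
\boxed{\ e(\rho)=e(\rho)\big|_{\Delta\epsilon=0}-\frac{A_q^2\,\Delta\epsilon}{\pi}\;\delta\,\Big|\sin\frac\pi\delta\Big|+o(\Delta\epsilon).\ }
\tag{24}
$$

To justify Eq. (24) in the thermodynamic limit, note first that the XX ground state is a trial state, which gives the upper bound.

For the lower bound, take translation-invariant states that minimize the energy at density $\rho$. They satisfy $e(\rho)\ge e(\rho)|_{\lambda=0}-\lambda\langle w_e\rangle$. Any weak limit of these states as $\lambda\to0$ minimizes the unperturbed energy. By Eq. (18) at $\nu=\mu_q$, it is supported on sequences of short and long cells.

In a long window, discard the $O(q)$ hopping terms near the ends, so that the first and last holes are fixed. Equation (23) bounds the remaining hopping energy in each sector $(n_{\rm c},n_{\rm l})$. The function $n_{\rm c}\sin(\pi n_{\rm l}/n_{\rm c})$ is jointly concave. Jensen's inequality therefore lets us replace $n_{\rm c}$ and $n_{\rm l}$ by their mean values, and the resulting bound matches the trial energy.

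The correction in Eq. (24) is strictly convex between consecutive plateaus. To leading order, each density jump of Table I thus becomes a continuous ramp, of width proportional to $\Delta\epsilon$.

## IV. Conclusions and Outlook

We have extended the phase diagram of the Creutz-Hubbard ladder along the chemical-potential axis. At half filling, orbital ferromagnetism forces a charge gap that persists through both boundaries of the ferromagnet, so any gapless bulk modes there are neutral. For flat bands, the phase diagram is now known exactly at every filling and every repulsion. A contact interaction alone produces crystals of every period. Each is stable against a small imbalance, and those of even period are topological.

Several questions remain. The bounds (4) and (5) take the location of the ferromagnet as an input. We have not located its boundaries at finite imbalance or the tri-critical point, nor proved the central charges found there in Ref. [1]. For the crystals, the proven range of $\Delta\epsilon$ depends on $q$ and $V$, and we have not determined where they melt. Equation (24) suggests Luttinger liquids between the plateaus, but it does not establish their long-distance correlations.
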